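\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Shrinking targets and high emergence]{Shrinking targets and high emergence for subshifts of finite type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakano and Zelerowicz proved that, in a topologically mixing subshift of finite type, the points with high pointwise emergence form a set of full entropy, full Hausdorff dimension and full pressure, which contains sets with the large intersection property. We give a short elementary proof. An orbit that hits exponentially shrinking targets around every periodic point has high emergence, whatever it does at other times, and a greedy choice of words produces such an orbit outside any cover of small weight. The proof applies to all continuous potentials, and its version for Carath\'eodory dimension needs only one half of one of the five original hypotheses.
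\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider a continuous map $f$ of a compact metric space $(X,d_X)$. We equip the space $\mathcal P(X)$ of Borel probability measures with the first Wasserstein metric
\[
d(\mu,\nu)=\inf_\pi\int d_X(x,y)\,d\pi(x,y),
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. This metric induces the weak topology, in which $\mathcal P(X)$ is compact. For $x\in X$, let $\mathcal A_x$ be the compact set of accumulation points of the empirical measures
\[
\delta_x^n=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)} .
\]
The point $x$ is \emph{irregular} when $\mathcal A_x$ has more than one element.

Invariant measures do not see irregular points, but dimension theory does. That these points carry full entropy was shown by Pesin and Pitskel' \cite{PP} for the full shift and by Barreira and Schmeling \cite{BS} for mixing subshifts of finite type. F\"arm and Persson \cite{FP} strengthened such results by means of large intersection classes in the style of Falconer \cite{Fal}.

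To measure how irregular a point is, Kiriki, Nakano and Soma \cite{KNS} introduced a pointwise form of Berger's emergence \cite{Be17}. The \emph{pointwise emergence} $\mathscr E_x(\epsilon)$ is the least $N$ for which there are $\mu_1,\dots,\mu_N\in\mathcal P(X)$ with
\begin{equation}\label{eq:em}
\limsup_{n\to\infty}\min_{1\le j\le N}d(\delta_x^n,\mu_j)\le\epsilon .
\end{equation}
We are concerned with the set of points with \emph{high emergence},
\[
E=\Big\{x\in X \;\Big|\; \lim_{\epsilon\to0}\frac{\log\mathscr E_x(\epsilon)}{-\log\epsilon}=\infty\Big\}.
\]
Our purpose is to give a short proof of the following theorem, which is due to Nakano and Zelerowicz \cite[Theorem 1.1]{NZ} for H\"older continuous $\varphi$.

\begin{thm}\label{thm:main}
Let $f$ be the left shift on a topologically mixing subshift of finite type $X\subset\{1,\dots,\kappa\}^{\mathbb N}$, $\kappa\ge2$.\footnote{As usual, all $\kappa$ symbols are assumed to occur, so mixing means that some power of the transition matrix is positive. The metric is $d_X(x,y)=\sum_{j\ge1}|x_j-y_j|\beta^{-j}$ with $\beta>1$.} Then
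\[
h_{\mathrm{top}}(E)=h_{\mathrm{top}}(X),\qquad \dim_H(E)=\dim_H(X),
\]
and $P_E(\varphi)=P_X(\varphi)$ for every continuous function $\varphi:X\to\mathbb R$.
\end{thm}

We also prove the general form of this result, \cite[Theorem 3.8]{NZ}, which concerns Carath\'eodory dimension and includes the large intersection property (see Theorem \ref{thm:general}).

The proof in \cite{NZ} starts from infinitely many equilibrium states of nearly full dimension, and shows that many orbits accumulate on the whole simplex that they span. Ji, Chen and Lin \cite{JCL} treat more general subshifts, and continuous potentials under a nondegeneracy condition, by building a Moran set from such a sequence of ergodic measures. The statement on entropy can also be deduced from the theorem of Pfister and Sullivan on saturated sets \cite{PS}. See \cite{Ze} for diffeomorphisms and \cite[Section 1.1]{Be26} for further references.

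All these arguments prescribe measures that must belong to $\mathcal A_x$, and so have to control the statistics of orbits while keeping their dimension large. We prescribe no element of $\mathcal A_x$. We ask only that the orbit follow each periodic orbit during infinitely many time windows $[n,(1+\theta)n]$, where $\theta>0$ is small. The proof then has two steps.
\begin{enumerate}
\item Subtracting the empirical measures at the two ends of a window cancels the uncontrolled past. Hence the \emph{difference set} $(1+\theta)\mathcal A_x-\mathcal A_x$ contains simplices of every dimension. Passing to a difference set at most squares a covering number, so $x\in E$.
\item Given a family of cylinders of small weight, we build a point outside it word by word. The relative weight of the family can be halved in a bounded number of steps, and a prescribed symbol raises it by a bounded factor. For small $\theta$ the gains pay for the windows.
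\end{enumerate}
No ergodic theorem, equilibrium state or result on saturated sets is used.

\begin{remark}
Several ingredients have precedents. That a small fraction of the time can produce high emergence is already visible in \cite[Theorem A]{KNS}. The windows define a shrinking target set in the sense of Hill and Velani \cite{HV}. Our gluing of periodic orbits is Sigmund's \cite{Sig}. The relative weight of a cover is a variant of the gales by which Lutz \cite{Lu} characterizes Hausdorff dimension, and steering a sequence so that it stays small is the usual diagonalization against a martingale. The tail estimate in Subsection \ref{ss:end} is adapted from \cite[Lemma 2]{FP}. The simplification comes from step (1), which reduces the theorem to a statement that these elementary tools can prove.
\end{remark}

\subsection{Structure of the paper}
Section \ref{s:car} fixes notation and states our one condition on a Carath\'eodory structure. In Section \ref{s:lic} we state the general theorem, deduce Theorem \ref{thm:main}, and carry out step (1). Section \ref{s:app} checks the condition for pressure and Hausdorff dimension. Step (2) occupies Section \ref{s:proof}.

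\section{Carath\'eodory dimension structure}\label{s:car}

From now on $X$ and $f$ are as in Theorem \ref{thm:main}. A \emph{word} is a nonempty finite admissible word. We write $|u|$ for the length of $u$, $C(u)$ for its cylinder, and $[x]_n$ for the first $n$ symbols of $x$. The notation $u\preceq w$ means that $u$ is a prefix of $w$, possibly equal to $w$; we then call $w$ an \emph{extension} of $u$. A set $\mathcal U$ of words \emph{covers} $Z\subset X$ if every point of $Z$ has a prefix in $\mathcal U$. By mixing, we may fix $p\ge1$ such that for any words $u,v$ there is a word $c$ of length $p$, called a \emph{connector}, with $ucv$ admissible.

Following Pesin \cite{Pe}, a \emph{$C$-structure} on $X$ is given by positive functions $\xi,\eta,\psi$ on the set of words such that:
\begin{enumerate}
\item[(A1)] $\eta(u)\to0$ as $\psi(u)\to0$;
\item[(A2)] for every $\varepsilon>0$, the words $u$ with $\psi(u)\le\varepsilon$ cover $X$.
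\end{enumerate}
This includes the structures of \cite{NZ}, where the functions depend only on the cylinder $C(u)$. (Positivity of the weights is used there too, in Sections 2 and 6.) For $t\in\mathbb R$ put $q(u,t)=\xi(u)\eta(u)^t$, and for $Z\subset X$ define
\begin{align*}
M^t(Z)&=\inf\Big\{\sum_{u\in\mathcal U}q(u,t)\;\Big|\;\mathcal U\text{ covers }Z\Big\},\\
m^t(Z)&=\lim_{\varepsilon\to0}\,\inf\Big\{\sum_{u\in\mathcal U}q(u,t)\;\Big|\;\mathcal U\text{ covers }Z,\ \psi\le\varepsilon\text{ on }\mathcal U\Big\}.
\end{align*}
The \emph{Carath\'eodory dimension} $\dim_C Z$ is the critical value with $m^t(Z)=\infty$ for $t<\dim_CZ$ and $m^t(Z)=0$ for $t>\dim_CZ$; it exists by (A1). It is monotone in $Z$. Since $M^t\le m^t$,
\begin{equation}\label{eq:dim}
M^t(Z)>0\quad\Longrightarrow\quad\dim_CZ\ge t .
\end{equation}

We impose a single condition.
\begin{enumerate}
\item[(C)] For every $t$ there is $Q=Q(t)\ge1$ such that
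\[
q(uv,t)\ge Q^{-1}q(u,t)\,q(v,t)\quad\text{whenever $uv$ is admissible.}
\]
\end{enumerate}
This is the lower bound in Condition (C3) of \cite{NZ}, with the constant allowed to depend on $t$. Conditions (C1), (C2), (C4) and (C5) of that paper are not needed.

\section{Large intersection classes}\label{s:lic}

We use the classes of \cite{FP}, in the generality of \cite[Definition 3.1]{NZ}.

\begin{dfn}
For $t<\dim_CX$, the class $\mathcal G^t$ consists of the $G_\delta$-sets $F\subset X$ such that $M^t(F\cap C)=M^t(C)$ for every cylinder $C$.
\end{dfn}

The name refers to stability under countable intersections, proved under the hypotheses of \cite[Theorem 3.2]{NZ}. We make no use of that property. Instead we work directly with one explicit set. For $\theta>0$, let
\begin{equation}\label{eq:F}
F_\theta=\bigcap_{y\text{ periodic}}\ \bigcap_{N\ge1}\ \bigcup_{n\ge N}f^{-n}\big(C([y]_{\lceil\theta n\rceil})\big).
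\end{equation}
Thus $x\in F_\theta$ when, for each periodic point $y$ and infinitely many $n$, the first $n$ symbols of $x$ are followed by the first $\lceil\theta n\rceil$ symbols of $y$. There are countably many periodic points, so $F_\theta$ is a $G_\delta$-set.

\begin{thm}\label{thm:target}
Assume Condition $\mathrm{(C)}$. For every $t<\dim_CX$ there is $\theta>0$ such that $M^t(F_\theta)>0$ and $F_\theta\in\mathcal G^t$.
\end{thm}

This is proved in Section \ref{s:proof}. The link with emergence is the next proposition, proved later in this section.

\begin{prop}\label{prop:em}
$F_\theta\subset E$ for every $\theta>0$.
\end{prop}

Together they give the general form of the main theorem.

\begin{thm}\label{thm:general}
Assume Condition $\mathrm{(C)}$. For every $t<\dim_CX$, the set $E$ contains a set $E_t\in\mathcal G^t$. Moreover, $\dim_CE=\dim_CX$.
\end{thm}

\begin{proof}
Take $E_t=F_\theta$ with $\theta$ as in Theorem \ref{thm:target}. Then $E_t\subset E$ by Proposition \ref{prop:em}, and \eqref{eq:dim} gives $\dim_CE\ge t$. Now let $t$ increase to $\dim_CX$.
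\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For H\"older continuous $\varphi$, Theorem \ref{thm:general} and Lemma \ref{lem:pressure} below give $P_E(\varphi)=P_X(\varphi)$. Such functions are uniformly dense in the continuous ones, so \eqref{eq:lip} extends the equality to all continuous $\varphi$. The case $\varphi=0$ is the statement on entropy, and \eqref{eq:haus} turns it into the statement on Hausdorff dimension.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:em}]
For a periodic point $y$, let $\nu_y$ be the uniform probability measure on its orbit. Let $Y\subset\mathcal P(X)$ be the closure of the set of these measures. Fix $x\in F_\theta$.

\emph{The set $Y$ is convex.} Write two periodic points as $y=u^\infty$ and $y'=v^\infty$ with $|u|=|v|$. Choose connectors $c,c'$ with $ucv$ and $vc'u$ admissible. The measures of the periodic points $(u^jcv^jc')^\infty$ converge to $(\nu_y+\nu_{y'})/2$ as $j\to\infty$, as one sees by counting the occurrences of any fixed word. Hence the closed set $Y$ contains the midpoint of any two of its elements, and is convex.

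\emph{The difference set contains $\theta Y$.} We claim that, as sets of signed measures,
\begin{equation}\label{eq:diff}
\theta Y\subset(1+\theta)\mathcal A_x-\mathcal A_x .
\end{equation}
Let $y$ be periodic. For $k=\lceil\theta n\rceil$ we have the identity
\[
\frac{n+k}{n}\,\delta_x^{n+k}-\delta_x^n=\frac kn\,\delta^k_{f^n(x)} .
\]
Let $n\to\infty$ along times at which $f^n(x)$ and $y$ share their first $k$ symbols. Then the right side tends to $\theta\nu_y$. Along a subsequence, $\delta_x^{n+k}$ and $\delta_x^n$ converge to elements of $\mathcal A_x$. So $\theta\nu_y$ lies in the right side of \eqref{eq:diff}. That set is compact, and \eqref{eq:diff} follows.

\emph{Comparison of volumes.} Any finite list of symbols can be joined cyclically by connectors, so there are infinitely many periodic orbits. Fix $L\ge1$ and distinct periodic orbits $O_0,\dots,O_L$. Give $\mathbb R^L$ the maximum norm. Choose a Lipschitz map $g:X\to\mathbb R^L$, with constant $\Lambda$ say, that equals $0$ on $O_0$ and the basis vector $e_i$ on $O_i$ for $1\le i\le L$. Put $G(\mu)=\int g\,d\mu$. Integrating against couplings gives $\|G(\mu)-G(\nu)\|\le\Lambda\,d(\mu,\nu)$. Since $Y$ is convex, $G(Y)$ contains the simplex with vertices $0,e_1,\dots,e_L$, whose volume is $1/L!$.

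Let $N=\mathscr E_x(\epsilon)$ and take $\mu_1,\dots,\mu_N$ as in \eqref{eq:em}. Every element of $\mathcal A_x$ is within $\epsilon$ of some $\mu_j$. By \eqref{eq:diff}, the set $\theta G(Y)$ is therefore covered by the $N^2$ cubes of side $2(2+\theta)\Lambda\epsilon$ centered at the points $(1+\theta)G(\mu_i)-G(\mu_j)$. Thus
\[
\frac{\theta^L}{L!}\le\mathscr E_x(\epsilon)^2\,\big(2(2+\theta)\Lambda\epsilon\big)^L ,
\]
and so $\liminf_{\epsilon\to0}\log\mathscr E_x(\epsilon)/(-\log\epsilon)\ge L/2$. As $L$ is arbitrary, $x\in E$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Topological pressure}
For continuous $\varphi$, write $S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j$ and set
\[
\xi(u)=\exp\Big(\sup_{C(u)}S_{|u|}\varphi\Big),\qquad\eta(u)=e^{-|u|},\qquad\psi(u)=1/|u| .
\]
Conditions (A1) and (A2) clearly hold. The resulting dimension of $Z$ is the Pesin--Pitskel' pressure $P_Z(\varphi)$ \cite{PP,Pe}, and $h_{\mathrm{top}}(Z)=P_Z(0)$. Replacing $\varphi$ by $\varphi'$ changes $\xi(u)$ by a factor of at most $e^{|u|\,\|\varphi-\varphi'\|_\infty}$. Hence, for nonempty $Z$,
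\begin{equation}\label{eq:lip}
|P_Z(\varphi)-P_Z(\varphi')|\le\|\varphi-\varphi'\|_\infty .
\end{equation}

\begin{lem}\label{lem:pressure}
If $\varphi$ is H\"older continuous, this structure satisfies Condition $\mathrm{(C)}$.
\end{lem}

\begin{proof}
Summing a geometric series, we find $D$ such that $S_{|u|}\varphi$ oscillates by at most $D$ on $C(u)$, for every word $u$. For $x\in C(uv)$,
\[
\log\xi(uv)\ge S_{|u|}\varphi(x)+S_{|v|}\varphi(f^{|u|}(x))\ge\log\xi(u)+\log\xi(v)-2D .
\]
Since $\eta(uv)=\eta(u)\eta(v)$, we may take $Q=e^{2D}$.
\end{proof}

\begin{remark}
In \cite{NZ}, the length $|u|$ is replaced by that of the shortest word defining $C(u)$. The two differ by at most $p$, because every symbol can occur $p+1$ places after the end of a given word. For fixed $t$ the weights thus change by a bounded factor, which affects neither the dimension nor Condition (C).
\end{remark}

\subsection{Hausdorff dimension}
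A set of diameter less than $\beta^{-n}$ lies in a cylinder of length $n$, and such a cylinder has diameter between $\beta^{-n-p-1}$ and $(\kappa-1)\beta^{-n}/(\beta-1)$. So $s$-dimensional Hausdorff measure is comparable to the measure $m^{s\log\beta}$ of the structure with $\varphi=0$. Hence, for nonempty $Z$,
\begin{equation}\label{eq:haus}
\dim_H(Z)=h_{\mathrm{top}}(Z)/\log\beta .
\end{equation}
The same bounds show that the structure $\xi=1$, $\eta(u)=\operatorname{diam}C(u)$, $\psi(u)=1/|u|$ satisfies Condition (C), so Theorem \ref{thm:general} applies to it as well.

\section{Proof of Theorem \ref{thm:target}}\label{s:proof}

Fix $t<\dim_CX$. We abbreviate $q(u)=q(u,t)$, and call $q(\mathcal U)=\sum_{u\in\mathcal U}q(u)$ the \emph{weight} of a set of words $\mathcal U$.

\subsection{Preliminary lemma}
Choose $K\ge2$ such that $K\ge Q/q(a)$ for every symbol $a$. Applying (C) one symbol at a time, we get
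\begin{equation}\label{eq:K}
q(uv)\ge K^{-|v|}q(u)\quad\text{whenever $uv$ is admissible.}
\end{equation}
The inequality $t<\dim_CX$ is used only in the next lemma.

\begin{lem}\label{lem:double}
There is $\ell\ge1$ with the following property. Every word $u$ has a set $W(u)$ of proper extensions of length at most $|u|+\ell$, none a prefix of another, such that $q(W(u))\ge2q(u)$.
\end{lem}

\begin{proof}
Since $m^t(X)=\infty$, there is $\varepsilon>0$ such that every cover of $X$ by words with $\psi\le\varepsilon$ has weight at least $2QK^p$. By (A2) and compactness, there is a finite such cover $V$. After discarding redundant words, no element of $V$ is a prefix of another. Put $\ell=p+\max_{v\in V}|v|$.

Given $u$, choose for each $v\in V$ a connector $c_v$ with $uc_vv$ admissible, and let $W(u)=\{uc_vv\mid v\in V\}$. All connectors have length $p$, so none of these words is a prefix of another. By (C) and \eqref{eq:K},
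\[
q(W(u))\ge Q^{-1}K^{-p}q(u)\,q(V)\ge2q(u).\qedhere
\]
\end{proof}

We now fix $\theta>0$ so small that
\begin{equation}\label{eq:theta}
K^{\theta\ell}<2 .
\end{equation}

\subsection{Key lemma}
Let $\mathcal U$ be a set of words of finite weight. Its \emph{relative weight} at a word $u$ is
\[
r(u)=\frac{q(\{w\in\mathcal U\mid u\preceq w\})}{q(u)} .
\]
Call $u$ \emph{free} if no prefix of $u$, including $u$ itself, belongs to $\mathcal U$. Call $u$ \emph{light} if it is free and $r(u)<K^{-\ell}$. We can extend a word in two ways.

\begin{enumerate}
\item[(a)] \emph{Prescribed extension. If $uv$ is admissible, then $r(uv)\le K^{|v|}r(u)$. If moreover $u$ is free and $K^{|v|}r(u)<1$, then $uv$ is free.}
\end{enumerate}
The inequality follows from \eqref{eq:K}. Under the extra assumptions, it shows that every $w$ with $u\preceq w\preceq uv$ has $r(w)<1$, whereas every $w\in\mathcal U$ has $r(w)\ge1$.

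\begin{enumerate}
\item[(b)] \emph{Greedy extension. Every light word $u$ has a light proper extension $w$ with $|w|\le|u|+\ell$ and $r(w)\le r(u)/2$.}
\end{enumerate}
Indeed, an element of $\mathcal U$ extends at most one element of $W(u)$. Therefore
\[
\sum_{w\in W(u)}r(w)q(w)\le r(u)q(u)\le\frac{r(u)}2\sum_{w\in W(u)}q(w),
\]
and some $w\in W(u)$ has $r(w)\le r(u)/2$. It is free by (a), since $K^\ell r(u)<1$.

\begin{lem}\label{lem:key}
If $u$ is light, then $\mathcal U$ does not cover $F_\theta\cap C(u)$.
\end{lem}

\begin{proof}
Let $y$ be a periodic point. Applying (b) $j\ge1$ times, we obtain a light extension $u_j$ of $u$ with $|u_j|\le|u|+j\ell$ and $r(u_j)\le2^{-j}r(u)$. Put $n=|u_j|+p$ and use a connector $c$ to form the word
\[
w=u_j\,c\,[y]_{\lceil\theta n\rceil}.
\]
The number of symbols added to $u_j$ is $p+\lceil\theta n\rceil\le\theta\ell j+B$, where $B=p+1+\theta(|u|+p)$ does not depend on $j$. Hence
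\[
K^{|w|-|u_j|}\,r(u_j)\le K^B\big(K^{\theta\ell}/2\big)^j\,r(u).
\]
By \eqref{eq:theta}, the right side is less than $K^{-\ell}$ for large $j$, and then $w$ is light by (a). Thus every light word $u$ has a light extension $w$ such that
\[
C(w)\subset f^{-n}\big(C([y]_{\lceil\theta n\rceil})\big)\quad\text{for some }n>|u| .
\]

List the periodic points so that each appears infinitely often, and repeat this step along the list. We obtain light words $u\preceq w^1\preceq w^2\preceq\cdots$ of strictly increasing lengths, which are the prefixes of a point $x\in C(u)$. The times $n$ tend to infinity, so $x\in F_\theta$. Every $w^i$ is free, so no prefix of $x$ belongs to $\mathcal U$.
\end{proof}

\subsection{End of the proof}\label{ss:end}
Fix a symbol $a$. If $q(\mathcal U)<K^{-\ell}q(a)$, then $a\notin\mathcal U$ and $r(a)<K^{-\ell}$. So $a$ is light, and $\mathcal U$ does not cover $F_\theta$ by Lemma \ref{lem:key}. This proves
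\[
M^t(F_\theta)\ge K^{-\ell}q(a)>0 ,
\]
which is all that Theorem \ref{thm:main} requires.

For the large intersection property, fix a cylinder $C=C(z)$ and a set of words $\mathcal U$ with $\gamma:=M^t(C)-q(\mathcal U)>0$. For $n\ge|z|$, let $V_n$ be the set of free extensions of $z$ of length $n$. Then $V_n\cup\mathcal U$ covers $C$, so $q(V_n)\ge\gamma$. On the other hand, since $q(\mathcal U)<\infty$,
\[
\sum_{u\in V_n}r(u)q(u)\le q(\{w\in\mathcal U\mid |w|\ge n\})\longrightarrow0\qquad(n\to\infty).
\]
For large $n$, some $u\in V_n$ therefore has $r(u)<K^{-\ell}$ and is light. By Lemma \ref{lem:key}, $\mathcal U$ does not cover $F_\theta\cap C$. Hence $M^t(F_\theta\cap C)\ge M^t(C)$. The reverse inequality is trivial and $F_\theta$ is a $G_\delta$-set, so $F_\theta\in\mathcal G^t$. \qed

\begin{thebibliography}{99}

\bibitem{BS} L. Barreira and J. Schmeling, \emph{Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension}, Israel J. Math. \textbf{116} (2000), 29--70.

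\bibitem{Be17} P. Berger, \emph{Emergence and non-typicality of the finiteness of the attractors in many topologies}, Proc. Steklov Inst. Math. \textbf{297} (2017), 1--27.

\bibitem{Be26} P. Berger, \emph{Emergence in dynamical systems}, arXiv:2609.28264.

\bibitem{Fal} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. (2) \textbf{49} (1994), 267--280.

\bibitem{FP} D. F\"arm and T. Persson, \emph{Large intersection classes on fractals}, Nonlinearity \textbf{24} (2011), 1291--1309.

\bibitem{HV} R. Hill and S. L. Velani, \emph{The ergodic theory of shrinking targets}, Invent. Math. \textbf{119} (1995), 175--198.

\bibitem{JCL} Y. Ji, E. Chen and Z. Lin, \emph{High pointwise emergence and Katok's conjecture for systems with non-uniform structure}, arXiv:2111.08360.

\bibitem{KNS} S. Kiriki, Y. Nakano and T. Soma, \emph{Emergence via non-existence of averages}, Adv. Math. \textbf{400} (2022); arXiv:1904.03424.

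\bibitem{Lu} J. H. Lutz, \emph{Dimension in complexity classes}, SIAM J. Comput. \textbf{32} (2003), 1236--1259.

\bibitem{NZ} Y. Nakano and A. Zelerowicz, \emph{Highly irregular orbits for subshifts of finite type: large intersections and emergence}, Nonlinearity \textbf{34} (2021); arXiv:2009.00182. Numbering follows the arXiv version.

\bibitem{Pe} Ya. B. Pesin, \emph{Dimension theory in dynamical systems}, University of Chicago Press, 1997.

\bibitem{PP} Ya. B. Pesin and B. S. Pitskel', \emph{Topological pressure and the variational principle for noncompact sets}, Funct. Anal. Appl. \textbf{18} (1984), 307--318.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 929--956.

\bibitem{Sig} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. \textbf{190} (1974), 285--299.

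\bibitem{Ze} A. Zelerowicz, \emph{Emergence for diffeomorphisms with nonzero Lyapunov exponents}, arXiv:2111.07216.

\end{thebibliography}

\end{document}
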